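\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Db}{\mathsf{D}^{\mathsf{b}}}
\newcommand{\perf}{\mathsf{perf}}
\newcommand{\tri}{\mathsf{tri}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\full}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cone}{cone}
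\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\first}{first}
\DeclareMathOperator{\last}{last}

\title[Products of simplices and derived equivalences]{Triangulations of products of simplices and\\ derived equivalences without flops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Triangulations of $\Delta_{m} \times \Delta_{n}$ correspond to crepant resolutions of the hypersurface $x_{0} \cdots x_{m} = y_{0} \cdots y_{n}$. We prove that all of these resolutions are derived equivalent, although in general they are neither projective nor connected by toric flops. The same holds for every graphic or cographic point configuration, and for toroidal small resolutions of a fibre product of two semistable families. The proof replaces bistellar flips by the operation of pulling a vertex, which we show induces a derived equivalence whenever visibility from that vertex is acyclic.
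\end{abstract}

\maketitle

\section{Introduction}

Iyama and Williams \cite{iw} identified the triangulations of the prism $\Delta_{n} \times \Delta_{1}$ with the two-term silting complexes over the preprojective algebra of type $A_{n}$, in such a way that flips become mutations. The prism is the first case of the product $\Delta_{m} \times \Delta_{n}$, and one would like a single category which accounts for all of the triangulations of a general product.

There is a serious obstacle. Liu \cite{liu} proved that the flip graph of $\Delta_{4} \times \Delta_{n}$ is disconnected for large $n$, whereas a finite mutation graph of two-term silting complexes is always connected \cite{air}. So the result for prisms has no literal extension, and no construction which proceeds one flip at a time can reach every triangulation.

Geometry suggests what should be true instead. In the work of Wemyss and August on threefolds \cite{wemyss,august}, mutation and two-term tilting theory record derived equivalences between crepant resolutions. A triangulation $\T$ of $\Delta_{m} \times \Delta_{n}$ determines a toric crepant resolution $X_{\T}$ of
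\[X_{m,n} = \{x_{0} x_{1} \cdots x_{m} = y_{0} y_{1} \cdots y_{n}\},\]
and flips give flops. The question is then whether the derived category of $X_{\T}$ is independent of $\T$. This is an instance of the conjecture of Bondal and Orlov \cite{bo} that crepant resolutions of the same variety are derived equivalent.

For projective resolutions, the conjecture was proved by Bridgeland in dimension three \cite{bridgeland} and by Kawamata in the toric case \cite{kaw-log,kaw-iii}. Both proofs connect the resolutions by flops. However, $X_{\T} \to X_{m,n}$ is projective only when $\T$ is regular, and regular triangulations are rare. For fixed $m \geqslant 2$ there are $n^{\Theta(n)}$ of them, against $2^{\Omega(n^{2})}$ non-regular ones \cite{santos}.

We prove the conjecture for $X_{m,n}$ with no projectivity assumption. The proof applies to all graphic and cographic point configurations, which are defined in Section~\ref{sect:graphic}. Here varieties are over $\CC$, and a resolution is only required to be proper.

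\begin{theorem}[{Theorem~\ref{thm:main}, Corollary~\ref{cor:bo}, Corollary~\ref{cor:semistable}}]\label{thm:intro}
The toric resolutions given by any two triangulations of a graphic or cographic point configuration are derived equivalent. Moreover, in each of the following classes all members are derived equivalent:
\begin{enumerate}[label={\upshape(\arabic*)}]
\item the crepant resolutions of $X_{m,n}$;
\item the crepant resolutions of the moduli space of semisimple representations of dimension vector $(1, \dots, 1)$ of a given Eulerian quiver;
\item the toroidal small resolutions of the fibre product of two given semistable families over a curve.
\end{enumerate}
\end{theorem}

In place of flips we use a much larger move. \emph{Pulling} a triangulation $\T$ at a point $v$ discards the interior of $\T$ and takes the cone from $v$ over the faces not containing $v$. After every vertex has been pulled once, no trace of $\T$ remains. Theorem~\ref{thm:intro} is deduced from the following criterion, which is valid for arbitrary lattice polytopes.

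\begin{theorem}[{Theorem~\ref{thm:window}, Proposition~\ref{prop:acyclic}}]
If the maximal simplices of $\T$ can be ordered from front to back as seen from $v$, then pulling $\T$ at $v$ induces a derived equivalence. For a graphic or cographic configuration, such an order exists for every triangulation and every point of the configuration.
\end{theorem}

Writing $\pi_{v}\T$ for the pulled triangulation, the equivalence comes from a diagram
\[
\begin{tikzcd}
& \W(X_{v * \T}) \ar[dl,"\sim"'] \ar[dr,"\sim"] & \\
\Db(X_{\T}) && \Db(X_{\pi_{v}\T}),
\end{tikzcd}
\]
in which $X_{v * \T}$ is an Artin stack containing both resolutions as open substacks, and $\W$ is a category of perfect complexes with restricted weights.

Several ingredients of this diagram are known. The stack is a birational cobordism in the sense of Morelli and W{\l}odarczyk \cite{morelli,wlod}, taken modulo its $\Gm$-action. The restriction on weights is the grade restriction rule of \cite{hhp,segal,hl,bfk}, and the front-to-back relation was studied by Edelsbrunner \cite{edels}. The established way of crossing a cobordism is to pass its fixed components one at a time, which here would produce a sequence of flops. By Liu's theorem this is not always possible. Our point is that one may pass a \emph{part} of a fixed component and return to the rest later. The intermediate stages are then not resolutions, but their categories $\W$ are still equivalent.

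Borisov and Orlov \cite{borisov-orlov} showed that the torus-equivariant derived category of a smooth toric stack depends only on the PL type of its fan. That result does not involve crepancy and does not imply the non-equivariant statement. We do not know whether Theorem~\ref{thm:intro} extends to all lattice polytopes.

Section~\ref{sect:back} recalls what we need about polytopes and about toric stacks. In Section~\ref{sect:res} we first treat the combinatorics of pulling and prove acyclicity. We then construct the equivalences and deduce Theorem~\ref{thm:intro}. The last subsection returns to prisms.

\section{Background}\label{sect:back}

\subsection{Convex polytopes}

Our reference for this material is \cite{lrs}.

\subsubsection{Triangulations}

Let $N$ be a lattice with dual $M$. A \emph{point configuration} is a finite set $A \subset N$ which spans $N_{\RR}$ and lies in an affine hyperplane not containing the origin. In particular, the coefficients of any linear relation among the elements of $A$ sum to zero. We put $P = \conv A$.

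A \emph{complex} on $A$ is a collection of subsets of $A$ which is closed under taking subsets. We write $\full{F}$ for the complex of all subsets of $F$. A \emph{triangulation} of $A$ is a complex $\T$ of linearly independent sets, called \emph{simplices}, whose cones form a fan with support $\cone A$. The set of triangulations is denoted $\tri(A)$. If $\sigma$ is a maximal simplex and $e \in \sigma$, then either $\sigma \setminus e$ lies in a facet of $P$, or it lies in exactly one other maximal simplex, which is on the opposite side of the hyperplane spanned by $\sigma \setminus e$. The simplices lying in a face $F$ of $P$ form a triangulation $\T|_{F}$ of $A \cap F$.

\subsubsection{Graphic and cographic configurations}\label{sect:graphic}

Let $Q$ be a finite connected quiver. The \emph{graphic vector} of an arrow $e \colon i \to j$ is $\epsilon_{j} - \epsilon_{i} \in \ZZ^{Q_{0}}$. Its \emph{cographic vector} is its class in $H^{1}(Q, \ZZ)$, the quotient of $\ZZ^{Q_{1}}$ by the relations
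\begin{equation}\label{eq:cut}
\sum_{e \text{ leaves } U} e = \sum_{e \text{ enters } U} e \qquad (U \subseteq Q_{0}).
\end{equation}
A point configuration is \emph{graphic} if an injective linear map identifies it with a set of graphic vectors of some quiver, and similarly for \emph{cographic}. Both properties pass to faces.

The maximal independent sets of graphic vectors are the spanning trees, and those of cographic vectors are the complements of spanning trees. Each is a basis of the lattice generated by all of the vectors. Hence a graphic or cographic configuration with $N = \ZZ A$ is \emph{unimodular}: every basis of $N_{\RR}$ contained in $A$ is a basis of $N$.

\begin{example}\label{ex:configs}
The vertices of $\Delta_{m} \times \Delta_{n}$ form the graphic configuration of the complete bipartite graph $K_{m + 1, n + 1}$, oriented from one part to the other. More generally, one obtains the root polytopes of semi-balanced directed graphs studied in \cite{kt}.

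A connected quiver is \emph{Eulerian} if equally many arrows enter and leave each vertex. Its cographic vectors then form a point configuration, because the function which is $1$ on every arrow respects \eqref{eq:cut}.
\end{example}

\subsection{Derived categories}

We work over a field $K$, which is arbitrary unless we say otherwise. We write $\Db$ for the bounded derived category of coherent sheaves.

\subsubsection{Toric stacks}

We follow \cite{cls,bcs}. Let
\[R = K[(\cone A)^{\vee} \cap M], \qquad X = \Spec R, \qquad \TT = \Spec K[M].\]
Let $\mathbb{A}^{A}$ be affine space with coordinates $z_{e}$ for $e \in A$. It maps to $X$ by $\chi^{\mu} \mapsto \prod_{e} z_{e}^{\mu(e)}$. Let $G$ be the kernel of the induced surjection $\Gm^{A} \to \TT$. For a complex $\Sigma$ on $A$, put
\[U_{\Sigma} = \{z \in \mathbb{A}^{A} \mid \{e \mid z_{e} = 0\} \in \Sigma\}, \qquad X_{\Sigma} = [U_{\Sigma}/G].\]
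Subcomplexes give open substacks, compatibly with unions and intersections.

If $\T$ is a triangulation, then $X_{\T}$ is a smooth toric stack, and $X_{\T} \to X$ is proper, birational and crepant. If $A$ is unimodular, then $X_{\T}$ is the smooth toric variety of the fan of $\T$. In Example~\ref{ex:configs}, with $N = \ZZ A$, the product of simplices gives $X = X_{m,n}$. An Eulerian quiver gives the affine quotient of $\mathbb{A}^{Q_{1}}$ by $\Gm^{Q_{0}}$, which is the moduli space in Theorem~\ref{thm:intro}(2).

For the application to semistable families we allow a more general base.

\begin{convention}\label{conv:base}
Throughout, $Y$ is a separated noetherian scheme with a flat morphism to $[X/\TT]$, and
\[Y_{\Sigma} = Y \times_{[X/\TT]} [U_{\Sigma}/\Gm^{A}].\]
The main case is $Y = X$, where $Y_{\Sigma} = X_{\Sigma}$.
\end{convention}

\subsubsection{Perfect complexes}

We regard the category $\perf(\mathcal{Y})$ of perfect complexes on a stack $\mathcal{Y}$ as a stable $\infty$-category. For the smooth stacks considered here it is $\Db(\mathcal{Y})$. We use two standard facts, for which see \cite{bfn,hr}.
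\begin{enumerate}[label={(P\arabic*)}]
\item\label{p:descent} Given a finite open cover of $\mathcal{Y}$, the category $\perf(\mathcal{Y})$ is the limit of the categories of perfect complexes on the finite intersections of members of the cover.
\item\label{p:gen} If a diagonalisable group $H$ acts on a noetherian quasi-affine scheme $U$, then the line bundles given by the characters of $H$ generate $\perf([U/H])$ as a thick subcategory.
\end{enumerate}

\section{Results}\label{sect:res}

\subsection{Pulling a triangulation}

Let $\T \in \tri(A)$ and $v \in A$. Let $\partial_{v}\T$ be the set of simplices of $\T$ which lie in a face of $P$ not containing $v$. We define complexes
\[\pi_{v}\T = \{\rho,\ \rho \cup v \mid \rho \in \partial_{v}\T\}, \qquad v * \T = \{\rho,\ \rho \cup v \mid \rho \in \T\}.\]
Since $P$ is subdivided by the pyramids with apex $v$ over the faces not containing $v$, the complex $\pi_{v}\T$ is a triangulation. The complex $v * \T$ contains both $\T$ and $\pi_{v}\T$, but its members need not be linearly independent.

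\begin{lemma}\label{lem:pull_all}
If $v_{1}, \dots, v_{s}$ are the vertices of $P$, then $\pi_{v_{1}} \pi_{v_{2}} \cdots \pi_{v_{s}} \T$ does not depend on $\T$.
\end{lemma}
\begin{proof}
We use induction on $\dim P$, the case of a point being trivial. For a face $F$, the restriction $(\pi_{v}\T)|_{F}$ is $\pi_{v}(\T|_{F})$ if $v \in F$, and is $\T|_{F}$ otherwise. Let $\T' = \pi_{v_{2}} \cdots \pi_{v_{s}}\T$. If $v_{1} \notin F$, then $\T'|_{F}$ is obtained from $\T|_{F}$ by pulling all vertices of $F$ in a fixed order, so it does not depend on $\T$. These restrictions determine $\pi_{v_{1}}\T'$.
\end{proof}

For a maximal simplex $\sigma$ of $\T$, write $v = \sum_{e \in \sigma} \lambda_{e} e$ and put
\[\sigma_{+} = \{e \mid \lambda_{e} > 0\}, \qquad \sigma_{-} = \{e \mid \lambda_{e} < 0\}, \qquad \hat{\sigma} = \sigma \cup v.\]
Suppose that $\sigma$ and $\tau$ are distinct maximal simplices with $\sigma \setminus e = \tau \setminus f$. As $e$ and $f$ lie on opposite sides of this wall, we have $e \in \sigma_{+}$ if and only if $f \in \tau_{-}$. In that case we write $\sigma \to \tau$; it means that $\tau$ lies directly behind $\sigma$ as seen from $v$. We call $\T$ \emph{$v$-acyclic} if the relation $\to$ has no oriented cycles.

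If $v \in \sigma$, then $\sigma_{+} = \{v\}$ and $\sigma_{-} = \varnothing$, so no arrow ends at $\sigma$. If $v \notin \sigma$, then the elements of $\hat{\sigma}$ satisfy a unique relation up to scalar. We call $\sigma_{+}$ and $\sigma_{-} \cup v$ the two \emph{sides} of $\hat{\sigma}$. Both are non-empty, and a subset of $\hat{\sigma}$ is dependent exactly when it contains both.

\begin{lemma}\label{lem:direction}
Let $\sigma$ and $\tau$ be maximal simplices containing a simplex $\rho$.
\begin{enumerate}[label={\upshape(\arabic*)}]
\item If $\sigma_{-}, \tau_{-} \subseteq \rho$, then $\rho \cup \sigma_{+} = \rho \cup \tau_{+}$.
\item If $\sigma_{+}, \tau_{+} \subseteq \rho$, then $\rho \cup \sigma_{-} = \rho \cup \tau_{-}$.
\item If $\sigma_{+} \subseteq \rho$, then $\rho \notin \partial_{v}\T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q = \sum_{e \in \rho} e$ and let $\varepsilon > 0$ be small. In (1), both sets are the unique simplex whose cone contains $q + \varepsilon v$ in its relative interior. In (2), the same holds for $q - \varepsilon v$. In (3), we have $q - \varepsilon v \in \cone A$. Since $q = (q - \varepsilon v) + \varepsilon v$, every face of $\cone A$ containing $q$ contains $v$.
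\end{proof}

Let $\Sigma$ be a subcomplex of $v * \T$, and let $\sigma$ be a maximal simplex of $\T$ with $v \notin \sigma$. Call a subset of $\hat{\sigma}$ \emph{new} if it is not in $\Sigma$. We say that $\Sigma \cup \full{\hat{\sigma}}$ is an \emph{expansion} of $\Sigma$ if the sides of $\hat{\sigma}$ can be named $Z$ and $Z'$ so that
\begin{enumerate}[label={(E\arabic*)}]
\item\label{e:1} every new set contains $Z$, and
\item\label{e:2} if $F$ is new, then $F \setminus Z'$ is new.
\end{enumerate}
It is important that $Z$ itself is not required to be new.

\begin{proposition}\label{prop:expand}
If $\T$ is $v$-acyclic, then $v * \T$ can be obtained by a sequence of expansions from $\T$, and also by a sequence of expansions from $\pi_{v}\T$.
\end{proposition}
\begin{proof}
Order the maximal simplices totally, so that $\sigma \to \tau$ implies $\sigma < \tau$ and so that those containing $v$ come first. For $\rho \in \T$, let $\first(\rho)$ and $\last(\rho)$ be the least and the greatest maximal simplex containing $\rho$. We claim that
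\begin{align}
\first(\rho)_{-} &\subseteq \rho &&\text{for all } \rho \in \T, \label{eq:first}\\
\last(\rho)_{+} &\subseteq \rho &&\text{for all } \rho \in \T \setminus \partial_{v}\T. \label{eq:last}
\end{align}
Let $\sigma \supseteq \rho$ be maximal. If $f \in \sigma_{-} \setminus \rho$, then the hyperplane spanned by $\sigma \setminus f$ strictly separates $f$ from $v$. It therefore does not support $P$, and there is a simplex $\tau \to \sigma$ containing $\rho$. This gives \eqref{eq:first}. If $e \in \sigma_{+} \setminus \rho$, then the hyperplane spanned by $\sigma \setminus e$ does not contain $v$. Either it supports $P$, so that $\rho \in \partial_{v}\T$, or there is a simplex $\tau$ containing $\rho$ with $\sigma \to \tau$. This gives \eqref{eq:last}.

Starting from $\T$, attach the complexes $\full{\hat{\sigma}}$ with $v \notin \sigma$ in increasing order. The result is $v * \T$. Because the simplices containing $v$ come first, the sets which are new when $\hat{\sigma}$ is attached are the $\rho \cup v$ with $\first(\rho) = \sigma$. Take $Z = \sigma_{-} \cup v$ and $Z' = \sigma_{+}$. Then \ref{e:1} follows from \eqref{eq:first}. For \ref{e:2}, suppose that $\first(\rho) = \sigma$, and put $\rho' = \rho \setminus \sigma_{+}$ and $\tau = \first(\rho')$, so that $\tau \leqslant \sigma$. By \eqref{eq:first}, both $\sigma_{-}$ and $\tau_{-}$ lie in $\rho'$. Lemma~\ref{lem:direction}(1) gives
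\[\rho \subseteq \rho' \cup \sigma_{+} = \rho' \cup \tau_{+} \subseteq \tau.\]
Hence $\tau = \sigma$, as required.

Now start from $\pi_{v}\T$ and attach the same complexes in decreasing order. A set $F \subseteq \hat{\sigma}$ is new when $\hat{\sigma}$ is attached if and only if $\rho = F \setminus v$ satisfies $\rho \notin \partial_{v}\T$ and $\last(\rho) = \sigma$. Take $Z = \sigma_{+}$ and $Z' = \sigma_{-} \cup v$. Then \ref{e:1} follows from \eqref{eq:last}. For \ref{e:2}, put $\rho' = \rho \setminus \sigma_{-}$ and $\tau = \last(\rho') \geqslant \sigma$. Since $\sigma_{+} \subseteq \rho'$, Lemma~\ref{lem:direction}(3) shows that $\rho' \notin \partial_{v}\T$. So $\tau_{+} \subseteq \rho'$ by \eqref{eq:last}, and Lemma~\ref{lem:direction}(2) gives $\rho \subseteq \tau$. Hence $\tau = \sigma$ and $\rho'$ is new.

Finally, the second process also exhausts $v * \T$. Indeed, let $\rho \in \T \setminus \partial_{v}\T$ with $v \notin \rho$. By \eqref{eq:last}, the simplex $\sigma = \last(\rho)$ does not contain $v$. So $\hat{\sigma}$ is among the sets attached, and it contains $\rho \cup v$.
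\end{proof}

\begin{example}\label{ex:prism}
Label the vertices of $\Delta_{2} \times \Delta_{1}$ by $a_{i}$ and $b_{i}$ as in \cite{iw}, so that $a_{i} + b_{j} = a_{j} + b_{i}$. Let $v = a_{2}$, and let $\T$ have maximal simplices
\[\{a_{0}, a_{1}, a_{2}, b_{2}\} \to \{a_{0}, a_{1}, b_{1}, b_{2}\} \to \{a_{0}, b_{0}, b_{1}, b_{2}\}.\]
In the last two we have $v = a_{1} - b_{1} + b_{2}$ and $v = a_{0} - b_{0} + b_{2}$. Starting from $\T$, the two expansions have $Z = \{a_{2}, b_{1}\}$ and then $Z = \{a_{2}, b_{0}\}$. Starting from $\pi_{v}\T$, they have $Z = \{a_{0}, b_{2}\}$ and then $Z = \{a_{1}, b_{2}\}$.
\end{example}

\subsection{Acyclicity for graphic and cographic configurations}

An oriented cycle for $\to$ is a cycling sequence of pivots between spanning trees. We exclude it by looking near a root, in the spirit of Cunningham's rule against cycling in the network simplex method \cite{cunningham}.

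\begin{proposition}\label{prop:acyclic}
If $A$ is graphic or cographic, then every triangulation of $A$ is $v$-acyclic for every $v \in A$.
\end{proposition}
\begin{proof}
Identify each element of $A$ with an arrow of $Q$ representing it, and let $r$ be the source of the arrow $v$. Choose a set $C$ of arrows whose vectors extend a basis of the span of $A$ to a basis of the span of all arrows. Suppose that there is an oriented cycle $\sigma_{i} \to \sigma_{i + 1}$, with $i \in \ZZ/k$. No $\sigma_{i}$ contains $v$.

Suppose first that $A$ is graphic, so that $\Gamma_{i} = \sigma_{i} \cup C$ is a spanning tree. The sets $(\sigma_{i})_{+}$ and $(\sigma_{i})_{-}$ consist of the forward and the backward arrows on the path in $\Gamma_{i}$ from $r$ to the target of $v$. Therefore, in passing from $\Gamma_{i}$ to $\Gamma_{i + 1}$, the arrow removed points away from $r$ in $\Gamma_{i}$, and the arrow inserted points towards $r$ in $\Gamma_{i + 1}$.

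Let $U$ be the vertex set of the component of $\bigcap_{i} \Gamma_{i}$ containing $r$. The trees are not all equal, so $U \neq Q_{0}$, and $\Gamma_{1}$ has an arrow $g$ with exactly one end in $U$. This arrow is not in every tree, so it is removed at one step and inserted at another. In every $\Gamma_{i}$ containing $g$, the end of $g$ in $U$ is the one nearer to $r$. Its removal thus shows that $g$ leaves $U$, and its insertion shows that $g$ enters $U$. This is a contradiction.

Suppose now that $A$ is cographic, so that $\Gamma_{i} = Q_{1} \setminus (\sigma_{i} \cup C)$ is a spanning tree containing $v$. Apply \eqref{eq:cut} to the component of $\Gamma_{i} \setminus v$ containing $r$. It shows that $(\sigma_{i})_{+}$ consists of the arrows entering this component, and that $(\sigma_{i})_{-}$ consists of the arrows other than $v$ leaving it. Hence the unique cycle $\gamma_{i}$ of the graph $\Gamma_{i} \cup \Gamma_{i + 1}$ contains $v$. Orient $\gamma_{i}$ in the direction of $v$. The arrow inserted into the tree lies in $(\sigma_{i})_{+}$, so it points forwards along $\gamma_{i}$. The arrow removed from the tree lies in $(\sigma_{i + 1})_{-}$, so it points backwards.

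Let $U$ be the vertex set of the component of $\bigcap_{i} \Gamma_{i} \setminus v$ containing $r$. The arrow $v$ leaves $U$. Contracting this component to a point turns $\Gamma_{i} \cup \Gamma_{i + 1}$ into a graph which still has only one cycle. So $\gamma_{i}$ leaves $U$ exactly once, along $v$, and returns exactly once. Let $g$ be the arrow along which $\gamma_{1}$ returns. It lies in some of the trees but not in all, so it is inserted at one step and removed at another. At each of these steps it is the arrow along which the cycle returns to $U$. Its insertion thus shows that $g$ enters $U$, and its removal shows that $g$ leaves $U$. This is again a contradiction.
\end{proof}

\begin{remark}
By Lemma~\ref{lem:pull_all} and \cite{liu}, there are a triangulation $\T$ of a product of two simplices and a vertex $v$ such that no sequence of flips joins $\T$ to $\pi_{v}\T$. Expansions are therefore strictly more flexible than flips.
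\end{remark}

\subsection{Window categories}

We return to an arbitrary configuration $A$, and fix $\T$ and $v$. Let $c = (c_{e})$ be a primitive integer relation $\sum_{e} c_{e} e = 0$ with $c_{v} > 0$, and put
\begin{equation}\label{eq:balanced}
\ell(c) = \sum_{c_{e} > 0} c_{e} = \sum_{c_{e} < 0} |c_{e}|.
\end{equation}
For each such $c$ we fix a set $I_{c}$ of $\ell(c)$ consecutive integers containing $0$.

Let $\Sigma$ be a subcomplex of $v * \T$, and let $p$ be a field-valued point of $Y_{\Sigma}$. If the set $\{e \mid z_{e}(p) = 0\}$ is dependent, then it supports a unique relation $c$ as above, and $t \mapsto (t^{c_{e}})_{e}$ maps $\Gm$ to the stabiliser of $p$. We define the \emph{window category}
\[\W(Y_{\Sigma}) \subseteq \perf(Y_{\Sigma})\]
to consist of the complexes $E$ such that, at every such point $p$, the weights of $\Gm$ on the cohomology of the derived fibre $p^{*}E$ lie in $I_{c}$.

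This is a thick subcategory. The condition is pointwise, so it makes sense on all open substacks, and \ref{p:descent} holds with $\W$ in place of $\perf$. If $\Sigma$ contains no dependent sets, then $\W(Y_{\Sigma}) = \perf(Y_{\Sigma})$.

For $Z \subseteq F$, write $\full{F}_{Z}$ for the complex of subsets of $F$ which do not contain $Z$. The next lemma is the usual window theorem for a single linear $\Gm$-action \cite{kaw-log,segal,hl,bfk}. We give the proof in order to cover our base $Y$ and field $K$.

\begin{lemma}\label{lem:local}
Let $\sigma$ be a maximal simplex of $\T$ with $v \notin \sigma$, let $Z$ be either side of $\hat{\sigma}$, and let $F \subseteq \hat{\sigma}$ be dependent. Then restriction is an equivalence
\[\W(Y_{\full{F}}) \longrightarrow \W(Y_{\full{F}_{Z}}) = \perf(Y_{\full{F}_{Z}}).\]
\end{lemma}
\begin{proof}
Torsors under $\TT$ are Zariski-locally trivial. By \ref{p:descent}, we may therefore assume that $Y = \Spec S$ and that $Y \to [X/\TT]$ lifts to $X$. Then $Y_{\full{F}} = [\Spec B/H]$, where
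\[B = S \otimes_{R} K[z_{e} \mid e \in \hat{\sigma}][z_{e}^{-1} \mid e \in \hat{\sigma} \setminus F], \qquad H = \ker(\Gm^{\hat{\sigma}} \to \TT).\]
The substack $Y_{\full{F}_{Z}}$ is the complement of the zero locus of $J = (z_{e} \mid e \in Z)$.

The relation $c$ on $\hat{\sigma}$ gives a subgroup $\Gm \subseteq H$, and so a $\ZZ$-grading on $B$ and on every $H$-equivariant module. Choose its sign so that the $z_{e}$ with $e \in Z$ have positive degree. By \eqref{eq:balanced}, their degrees sum to $\ell = \ell(c)$, whichever side $Z$ is. The variables in the other side $Z'$ have negative degree, and $B$ is generated over its degree zero part $B_{0}$ by the variables in $Z \cup Z'$. The window condition says that the relevant fibres have degrees in a fixed set $I$ of $\ell$ consecutive integers.

The morphism $\Spec B \to [\mathbb{A}^{\hat{\sigma}}/\Gm^{\hat{\sigma}}]$ is flat. So, for each $k \geqslant 1$, the Koszul complex of $(z_{e}^{k})_{e \in Z}$ over $B$ has no higher homology. It follows that
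\[R\Gamma_{J}(B) \cong \varinjlim_{k} \Big(\prod_{e \in Z} z_{e}^{-k}\Big) \cdot B/(z_{e}^{k} \mid e \in Z)\,[-|Z|].\]
This module is spanned over $B_{0}$ by monomials with negative exponents on $Z$ and non-negative exponents on $Z'$. Hence
\begin{equation}\label{eq:bound}
R\Gamma_{J}(B) \text{ has internal degrees at most } {-\ell}.
\end{equation}

We now show that restriction is fully faithful. Let $E$ and $E'$ lie in the window category, and put $L = E^{\vee} \otimes E'$. The fibre of the restriction map on $\RHom(E, E')$ is $R\Gamma_{J}(L)^{H}$. It suffices to show that the internal degree zero part of $R\Gamma_{J}(L)$ vanishes after localising at each prime $\mathfrak{p}$ of $B_{0}$. The graded ring $B_{\mathfrak{p}}$ has a unique maximal homogeneous ideal $\mathfrak{m}$, and there are two cases.

If $z_{e} \notin \mathfrak{m}$ for some $e \in Z \cup Z'$, then $z_{e}$ or its inverse is a unit of positive degree. Every homogeneous element of positive degree lies in $JB_{\mathfrak{p}}$. So this is the unit ideal, and the local cohomology vanishes.

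Otherwise $B_{\mathfrak{p}}/\mathfrak{m}$ is a field concentrated in degree zero, and defines a point at which the window condition applies. The minimal graded free resolution of $L_{\mathfrak{p}}$ is then a finite complex whose generators have degrees in $I - I$, and so at most $\ell - 1$. By \eqref{eq:bound}, the complex $R\Gamma_{J}(L_{\mathfrak{p}})$ has only negative internal degrees. This proves full faithfulness.

Since the window category is idempotent complete, its essential image is thick. The image contains the line bundle of each character of $H$ whose generator has degree in $I$. The Koszul complex of $(z_{e})_{e \in Z}$, twisted by any character, is exact on $Y_{\full{F}_{Z}}$. Its two end terms are line bundles whose generators have degrees differing by $\ell$, and the generators of the other terms have degrees strictly in between. By induction upwards and downwards from $I$, the image contains the line bundles of all characters. By \ref{p:gen}, it is the whole category.
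\end{proof}

The following proposition is the step which lets us pass only a part of a fixed component.

\begin{proposition}\label{prop:step}
If $\Sigma' = \Sigma \cup \full{\hat{\sigma}}$ is an expansion of $\Sigma$, then restriction $\W(Y_{\Sigma'}) \to \W(Y_{\Sigma})$ is an equivalence.
\end{proposition}
\begin{proof}
Let $\Theta = \Sigma \cap \full{\hat{\sigma}}$ and $\Theta_{0} = \full{\hat{\sigma}}_{Z}$. By \ref{e:1}, we have $\Theta_{0} \subseteq \Theta$. If $F \in \Theta$, then $F \cup Z' \in \Theta$, since otherwise \ref{e:2} would make the subset $F \setminus Z'$ of $F$ new. Thus each member of $\Theta \setminus \Theta_{0}$ lies in a dependent member of $\Theta$. In other words, $Y_{\Theta}$ is covered by $Y_{\Theta_{0}}$ together with the $Y_{\full{F}}$ for dependent $F \in \Theta$.

Let $\mathcal{U}$ be a finite intersection of members of this cover. We claim that $\W(\mathcal{U}) \to \W(\mathcal{U} \cap Y_{\Theta_{0}})$ is an equivalence. This is trivial if $\mathcal{U} \subseteq Y_{\Theta_{0}}$. Otherwise $\mathcal{U} = Y_{\full{F}}$, where $F$ is an intersection of dependent subsets of $\hat{\sigma}$. Such an $F$ contains $Z \cup Z'$, so it is dependent and Lemma~\ref{lem:local} applies. By \ref{p:descent}, the second of the functors
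\[\W(Y_{\full{\hat{\sigma}}}) \longrightarrow \W(Y_{\Theta}) \longrightarrow \W(Y_{\Theta_{0}})\]
is therefore an equivalence. The composite is an equivalence by Lemma~\ref{lem:local}, and hence so is the first functor. Using \ref{p:descent} once more, we obtain
\[\W(Y_{\Sigma'}) \simeq \W(Y_{\Sigma}) \times_{\W(Y_{\Theta})} \W(Y_{\full{\hat{\sigma}}}) \simeq \W(Y_{\Sigma}). \qedhere\]
\end{proof}

\begin{theorem}\label{thm:window}
Let $A$ be any point configuration, let $v \in A$, and let $\T$ be a $v$-acyclic triangulation. Then both restriction functors
\[\perf(Y_{\T}) \longleftarrow \W(Y_{v * \T}) \longrightarrow \perf(Y_{\pi_{v}\T})\]
are equivalences.
\end{theorem}
\begin{proof}
Combine Propositions~\ref{prop:expand} and~\ref{prop:step}, noting that the two triangulations contain no dependent sets.
\end{proof}

\subsection{Equivalences for triangulations}

We can now prove the main result.

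\begin{theorem}\label{thm:main}
Let $A$ be graphic or cographic, and let $\T, \T' \in \tri(A)$. Then there is a $\perf(Y)$-linear equivalence
\[\perf(Y_{\T}) \simeq \perf(Y_{\T'})\]
which preserves the structure sheaf and restricts to the identity over the open point of $[X/\TT]$. In particular, $\Db(X_{\T}) \simeq \Db(X_{\T'})$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:pull_all}, a fixed sequence of pulls takes $\T$ and $\T'$ to the same triangulation. Each pull induces an equivalence, by Proposition~\ref{prop:acyclic} and Theorem~\ref{thm:window}. Complexes pulled back from $Y$ have weight zero at all points. So tensoring with them preserves the window categories, and the restriction functors are $\perf(Y)$-linear. The structure sheaf lies in each window category because $0 \in I_{c}$. The last property holds because all of the functors commute with restriction to $Y_{\{\varnothing\}}$.
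\end{proof}

\begin{corollary}\label{cor:bo}
Let $K = \CC$, and let $A$ be graphic or cographic with $N = \ZZ A$. Then every crepant resolution of $X$ is of the form $X_{\T}$, and any two are derived equivalent.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, only the first assertion needs proof. As $A$ is unimodular, each of its elements is a vertex of $P$. So each $X_{\T} \to X$ is a resolution without exceptional divisors, and $X$ has terminal singularities. Any crepant resolution $\varphi \colon V \to X$ thus has exceptional locus of codimension at least two. In particular, it is an isomorphism over the smooth locus of $X$.

The vector fields generating the action of $\TT$ on $X$ lift to the complement of the exceptional locus, and extend to $V$ by Hartogs' theorem. They are complete: over a bounded time interval an integral curve has relatively compact image in $X$, and hence in $V$, since $\varphi$ is proper. We obtain a holomorphic action of the Lie algebra of $\TT$ on $V$. It factors through $\TT$, since it does so on a dense open set.

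The action map $\TT \times V \to V$ is both holomorphic and rational, so it is regular by Zariski's main theorem applied to its graph. Thus $V$ is a smooth toric variety. Its fan subdivides $\cone A$ and has no new rays, so it is the fan of a triangulation of $A$.
\end{proof}

By Example~\ref{ex:configs}, this proves parts (1) and (2) of Theorem~\ref{thm:intro}.

For part (3), we must allow triangulations of only some of the faces of $P$. Let $\mathcal{F}$ be a set of faces of $P$ which is closed under taking faces. A \emph{triangulation of $\mathcal{F}$} is a complex $\T$ whose simplices lie in members of $\mathcal{F}$, and which restricts to a triangulation of $A \cap F$ for each $F \in \mathcal{F}$. Let $X(F) \subseteq X$ be the affine toric open set belonging to a face $F$.

\begin{proposition}\label{prop:faces}
Suppose that $Y$ maps into $\bigcup_{F \in \mathcal{F}} [X(F)/\TT]$. Then the equivalence of Theorem~\ref{thm:main} exists for any two triangulations of $\mathcal{F}$.
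\end{proposition}
\begin{proof}
Define $\pi_{v}\T$ and $v * \T$ face by face, leaving $\T|_{F}$ unchanged when $v \notin F$. These definitions agree on intersections of faces. The stack $[X(F)/\TT]$ is the analogue of $[X/\TT]$ for the configuration $A \cap F$ in the lattice $N \cap \RR F$. Over it, $Y_{\Sigma}$ only depends on the members of $\Sigma$ lying in $F$.

Consequently, the two restriction functors of Theorem~\ref{thm:window} are equivalences over every open subscheme of $Y$ which maps into a single $[X(F)/\TT]$. This follows from that theorem and Proposition~\ref{prop:acyclic} if $v \in F$, and is trivial if $v \notin F$. By \ref{p:descent}, they are equivalences over $Y$. We conclude as before, applying Lemma~\ref{lem:pull_all} to each face.
\end{proof}

Let $C$ be a smooth complex curve. A flat morphism $V \to C$ is \emph{semistable} if $V$ is a smooth variety and all fibres are reduced simple normal crossings divisors. Let $V \to C$ and $V' \to C$ be semistable, and put $Y = V \times_{C} V'$.

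Fix $t \in C$, and let $D_{0}, \dots, D_{m}$ and $D'_{0}, \dots, D'_{n}$ be the components of the two fibres over $t$. Their pullbacks to $Y$ satisfy $\sum D_{i} = \sum D'_{j}$, and so define a morphism $Y \to [X_{m,n}/\TT]$. This morphism is smooth along the fibre over $t$, because the two families are \'etale-locally given by products of coordinates. It sends the rest of $Y$ to the open point, so it is flat everywhere. Let $\mathcal{F}_{t}$ consist of the empty face and the faces $\Delta_{I} \times \Delta_{J}$ such that $\bigcap_{i \in I} D_{i}$ and $\bigcap_{j \in J} D'_{j}$ are non-empty.

A triangulation $\T$ of $\mathcal{F}_{t}$ gives a proper morphism $Y_{\T} \to Y$ which is a small resolution along the fibre over $t$, and an isomorphism elsewhere. Choosing a triangulation at each of the finitely many $t$ where both fibres are singular gives a resolution of $Y$. These are the \emph{toroidal small resolutions}.

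\begin{corollary}\label{cor:semistable}
Any two toroidal small resolutions of $V \times_{C} V'$ are derived equivalent.
\end{corollary}
\begin{proof}
It suffices to change the triangulation at one point $t$. Apply Proposition~\ref{prop:faces} to $\mathcal{F}_{t}$, taking as base the variety obtained by resolving along all of the other fibres.
\end{proof}

\subsection{Compatibility with prisms}

We finish by describing the construction for $\Delta_{n} \times \Delta_{1}$, with vertices $a_{0}, \dots, a_{n}, b_{0}, \dots, b_{n}$. Its triangulations are indexed by permutations \cite{gkz}. For $w = i_{0} i_{1} \dots i_{n}$, the maximal simplices of $\T_{w}$ are the sets $\{a_{i_{0}}, \dots, a_{i_{k}}, b_{i_{k}}, \dots, b_{i_{n}}\}$. Pulling at $a_{i}$ moves the letter $i$ to the front of $w$, and pulling at $b_{i}$ moves it to the back.

For $S \subseteq \{0, \dots, n\}$, let $\mathcal{L}_{S}$ be the ideal sheaf generated by $\prod_{i \in S} z_{a_{i}}$. It is a line bundle on every $X_{\Sigma}$. Put
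\[\mathcal{V}_{w} = \mathcal{O} \oplus \bigoplus_{k = 0}^{n - 1} \mathcal{L}_{\{i_{0}, \dots, i_{k}\}}.\]
The non-trivial summands are indexed by the internal $n$-simplices of $\T_{w}$, as are the summands of the silting complex in \cite{iw}.

\begin{proposition}
Fix a permutation $u$. The sets $I_{c}$ can be chosen so that all of the equivalences $\Db(X_{\T_{w}}) \simeq \Db(X_{\T_{w'}})$ of Theorem~\ref{thm:main} send $\mathcal{V}_{u}$ to $\mathcal{V}_{u}$.
\end{proposition}
\begin{proof}
The relations which occur are $a_{i} + b_{j} = a_{j} + b_{i}$, and have $\ell(c) = 2$. Up to a sign independent of $S$, the weight of $\mathcal{L}_{S}$ for this relation is $|S \cap \{i\}| - |S \cap \{j\}|$. The sets $S$ occurring in $\mathcal{V}_{u}$ form a chain, so the weights $1$ and $-1$ cannot both occur. We may thus take $I_{c}$ to be $\{0, 1\}$ or $\{-1, 0\}$, so as to contain all of them. Then $\mathcal{V}_{u}$ lies in every window category, and restricts to $\mathcal{V}_{u}$ on both sides.
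\end{proof}

\begin{remark}
On $X_{\T_{w}}$, the bundle $\mathcal{V}_{w}$ is the tilting bundle given by Van den Bergh's construction for one-dimensional fibres \cite{vdb}; compare \cite{iyama-wemyss}. So, for prisms, our equivalences are the familiar ones. After identifying $\Db(X_{\T_{u}})$ with the derived category of $\End(\mathcal{V}_{u})$, they attach to $\T_{w}$ the tilting complex $\RHom_{X_{\T_{w}}}(\mathcal{V}_{u}, \mathcal{V}_{w})$, which has one summand for each internal $n$-simplex and one for $\mathcal{O}$.
\end{remark}

\begin{thebibliography}{DRS10}

\bibitem[AIR14]{air} T.~Adachi, O.~Iyama, and I.~Reiten, \emph{$\tau$-tilting theory}, Compos. Math. \textbf{150} (2014).

\bibitem[Aug20]{august} J.~August, \emph{The tilting theory of contraction algebras}, Adv. Math. \textbf{374} (2020).

\bibitem[BFK19]{bfk} M.~Ballard, D.~Favero, and L.~Katzarkov, \emph{Variation of geometric invariant theory quotients and derived categories}, J. Reine Angew. Math. \textbf{746} (2019).

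\bibitem[BFN10]{bfn} D.~Ben-Zvi, J.~Francis, and D.~Nadler, \emph{Integral transforms and Drinfeld centers in derived algebraic geometry}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[BO02]{bo} A.~Bondal and D.~Orlov, \emph{Derived categories of coherent sheaves}, Proceedings of the ICM, Vol.~II (Beijing, 2002).

\bibitem[BCS05]{bcs} L.~Borisov, L.~Chen, and G.~Smith, \emph{The orbifold Chow ring of toric Deligne--Mumford stacks}, J. Amer. Math. Soc. \textbf{18} (2005).

\bibitem[BO18]{borisov-orlov} L.~Borisov and D.~Orlov, \emph{Equivariant exceptional collections on smooth toric stacks}, arXiv:1806.08281.

\bibitem[Bri02]{bridgeland} T.~Bridgeland, \emph{Flops and derived categories}, Invent. Math. \textbf{147} (2002).

\bibitem[CLS11]{cls} D.~Cox, J.~Little, and H.~Schenck, \emph{Toric varieties}, American Mathematical Society, 2011.

\bibitem[Cun76]{cunningham} W.~H. Cunningham, \emph{A network simplex method}, Math. Programming \textbf{11} (1976).

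\bibitem[DRS10]{lrs} J.~De Loera, J.~Rambau, and F.~Santos, \emph{Triangulations: structures for algorithms and applications}, Springer, 2010.

\bibitem[Ede90]{edels} H.~Edelsbrunner, \emph{An acyclicity theorem for cell complexes in $d$ dimensions}, Combinatorica \textbf{10} (1990).

\bibitem[GKZ94]{gkz} I.~Gelfand, M.~Kapranov, and A.~Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem[HR17]{hr} J.~Hall and D.~Rydh, \emph{Perfect complexes on algebraic stacks}, Compos. Math. \textbf{153} (2017).

\bibitem[HL15]{hl} D.~Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. \textbf{28} (2015).

\bibitem[HHP08]{hhp} M.~Herbst, K.~Hori, and D.~Page, \emph{Phases of $N = 2$ theories in $1 + 1$ dimensions with boundary}, arXiv:0803.2045.

\bibitem[IW14]{iyama-wemyss} O.~Iyama and M.~Wemyss, \emph{Singular derived categories of $\mathbb{Q}$-factorial terminalizations and maximal modification algebras}, Adv. Math. \textbf{261} (2014).

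\bibitem[IW22]{iw} O.~Iyama and N.~J. Williams, \emph{Triangulations of prisms and preprojective algebras of type~$A$}, arXiv:2208.12957.

\bibitem[KT21]{kt} T.~K\'alm\'an and L.~T\'othm\'er\'esz, \emph{Root polytopes and Jaeger-type dissections for directed graphs}, arXiv:2105.00960.

\bibitem[Kaw05]{kaw-log} Y.~Kawamata, \emph{Log crepant birational maps and derived categories}, J. Math. Sci. Univ. Tokyo \textbf{12} (2005).

\bibitem[Kaw14]{kaw-iii} Y.~Kawamata, \emph{Derived categories of toric varieties III}, arXiv:1412.8040.

\bibitem[Liu16]{liu} G.~Liu, \emph{A zonotope and a product of two simplices with disconnected flip graphs}, arXiv:1605.02366.

\bibitem[Mor96]{morelli} R.~Morelli, \emph{The birational geometry of toric varieties}, J. Algebraic Geom. \textbf{5} (1996).

\bibitem[San03]{santos} F.~Santos, \emph{The Cayley trick and triangulations of products of simplices}, arXiv:math/0312069.

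\bibitem[Seg11]{segal} E.~Segal, \emph{Equivalences between GIT quotients of Landau--Ginzburg B-models}, Comm. Math. Phys. \textbf{304} (2011).

\bibitem[VdB04]{vdb} M.~Van den Bergh, \emph{Three-dimensional flops and noncommutative rings}, Duke Math. J. \textbf{122} (2004).

\bibitem[Wem18]{wemyss} M.~Wemyss, \emph{Flops and clusters in the homological minimal model programme}, Invent. Math. \textbf{211} (2018).

\bibitem[W{\l}o00]{wlod} J.~W{\l}odarczyk, \emph{Birational cobordisms and factorization of birational maps}, J. Algebraic Geom. \textbf{9} (2000).

\end{thebibliography}

\end{document}
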